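\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Regularity of free boundaries\\ arising in nonconvex singular control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the free boundary of the equation
$$\max\{-\Delta u+cu-f,\,H(Du)\}=0$$
in any dimension, where $H$ is smooth and uniformly convex. No convexity is required of $f$, of $u$ or of the domain. The optimal jumps of the associated control problem are line segments. We prove that the free boundary is a $C^\infty$ hypersurface near the interior endpoints of almost every nondegenerate segment. We also prove that $D^2u$ has fractional derivatives of every order less than one wherever $u$ is smaller than the cost of leaving the domain at once.
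\end{abstract}

\tableofcontents

\section{Introduction}
A problem of stochastic singular control divides the state space into a region where the controller waits and a region where the controller acts. This paper concerns the interface between them. For convex problems one expects the state to be reflected there. In general it may also jump from one part of the interface to another. We prove that both kinds of boundary are smooth, apart from degenerate jumps and a null set of others.

Our setting is the Dirichlet problem
\begin{equation}\label{PDE}
\begin{cases}
\max\{-\Delta u+cu-f,\,H(Du)\}=0,& x\in O\\
u=0,& x\in\partial O.
\end{cases}
\end{equation}
Here $O\subset\R^n$, $n\ge2$, is a smooth bounded domain, $c>0$ and $f\ge0$ are smooth on $\overline O$, and for some $\theta>0$
$$H\in C^\infty(\R^n),\qquad H(0)<0,\qquad \theta I\le D^2H\le\theta^{-1}I.$$
By a theorem of R. Hynd \cite{H}, which extends work of L.C. Evans \cite{E}, there is a unique solution $u\in C^{1,1}_{\rm loc}(O)\cap C^{0,1}(\overline O)$. We set
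$$N=\{H(Du)<0\},\qquad P=O\setminus N,\qquad \Gamma=O\cap\partial N,\qquad \mu=\Delta u-cu+f\ge0.$$

A {\it ray} is a maximal open segment $\{x+t\xi:0<t<T\}\subset O$ on which $Du$ equals a constant $p$, with $H(p)=0$ and $\xi=DH(p)$. We call $x$ its {\it foot} and $x+T\xi$ its {\it head}. The head lies in $O$, because $u\ge0$ increases along the ray. A property holds for {\it almost every ray} if the union of the exceptional rays has Lebesgue measure zero. We will see that the rays cover almost all of $\{\mu>0\}$, that $\mu$ is a smooth function $\mu(t)$ along almost every ray, and that $\mu(0)=0$ if the foot is in $O$.

A foot is {\it nondegenerate} if it lies in $O$ and $\mu'(0)>0$, or if it lies on $\partial O$ and $\liminf_{t\to0}\mu(t)>0$. A ray is {\it nondegenerate} if its foot is nondegenerate and $\mu>0$ on $(0,T]$. This is strict complementarity along the ray. It plays the role of the sign condition on the Laplacian of the obstacle in the obstacle problem. The main result is the following.

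\begin{thm}\label{main}
$(i)$ For almost every ray with a nondegenerate foot in $O$, the free boundary $\Gamma$ is, near the foot, a $C^\infty$ hypersurface transversal to the ray. There $u$ is $C^\infty$ up to $\Gamma$ from both sides, and $u\in C^{2,1}$.\\
$(ii)$ Almost every nondegenerate ray has a neighborhood in which $H(Du)=0$ and $u\in C^\infty$. Near its head, $\Gamma$ is a $C^\infty$ hypersurface transversal to the ray, and $u$ is $C^\infty$ up to $\Gamma$ from both sides. At the head $D^2u$ jumps by $\mu(T)\,e\otimes e$, where $e$ is the unit normal.
\end{thm}

The proof uses an estimate that needs no nondegeneracy. Let $\ell$ be the support function of $K=\{H\le0\}$ and put $d_K(x)=\min_{y\in\partial O}\ell(x-y)$. Since $Du\in K$, we have $u\le d_K$.

\begin{thm}\label{sob}
$D^2u\in W^{s,q}_{\rm loc}(\{u<d_K\})$ whenever $q\ge1$ and $0<s<1/q$.
\end{thm}

Examples at the end of the paper show that nondegeneracy cannot be dropped from Theorem \ref{main}, and that Theorem \ref{sob} fails for $s=1/q$.

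For general data, the regularity theory known to us ends at $C^{1,1}$ \cite{E,W,IK,H,HM}. Results on the free boundary have used one of two further structures. The first is equivalence with an obstacle problem, as for elastic-plastic torsion with a constant load \cite{BS}. Then the theory of L. Caffarelli \cite{C} applies. The second is convexity of $u$. H.M. Soner and S. Shreve \cite{SS} treated the constraint $|Du|\le1$ in the plane with $f$ strongly convex. Control along coordinate directions in higher dimensions was studied in \cite{SS2,WCM}, and recently by X. Chen and S. Qian \cite{CQ}, again for convex or concave value functions. Without convexity, reflecting and repelling boundaries have been found in solvable models with one noisy variable, such as \cite{DFM}. We know of no earlier regularity theorem for the free boundary of \eqref{PDE} with general data, even in the plane.

As in \cite{SS}, we study $w=-H(Du)$ along the flow of $b=DH(Du)$. The pair $(w,\mu)$ solves an equation resembling the dam problem \cite{BKS}. It is not an obstacle problem, because $\Delta w$ charges the heads of rays, and heads may accumulate at any foot. We control them with a subharmonic function $Z$ built from $D^2u$. A square function estimate weighted by $Z$ then shows that $w$ has a unique, flat and transversal blow-up at almost every nondegenerate foot. This step is modeled on Fatou theorems and blow-up arguments for harmonic measure \cite{JK,KPT}. We also borrow Kru\v{z}kov's doubling of variables \cite{Kr} and D. De Silva's approach to improvement of flatness \cite{DS}.

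Section \ref{rays} describes the rays and constructs $Z$. Section \ref{pen} proves Theorem \ref{sob} by penalization. Sections \ref{blow} and \ref{flat} contain two general propositions, each of which is applied at both ends of a ray in section \ref{reg}.

{\bf Probabilistic interpretation.} Equation \eqref{PDE} is the dynamic programming equation for a controlled Brownian motion with running cost $f$ and discount rate $c$, when a displacement $-v$ costs $\ell(v)$; see \cite{H}. On a ray, $u(x+t\xi)=u(x)+\ell(t\xi)$, so jumping to the foot is optimal. Feet in $O$ thus form the reflecting boundary and heads form the repelling boundary. For almost every nondegenerate jump, smooth fit holds at the former and fails at the latter. Since rays cover almost all of $\{\mu>0\}$, Theorem \ref{main} also gives the following.

\begin{cor}
Suppose that $\mu>0$ a.e. in $P$ and that almost every ray is nondegenerate. Then $|\Gamma|=0$, and $u$ is $C^\infty$ on an open set of full measure.
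\end{cor}

Below, estimates are local in $O$. We write $C$ for large constants and $\kappa$ for small positive ones.

\section{Rays}\label{rays}
The functions $w=-H(Du)\ge0$ and $b=DH(Du)$ are locally Lipschitz, $Dw=-D^2u\,b$, and $b\ne0$ on $P$. Differentiating twice, after mollifying $u$, gives
\begin{equation}\label{dam}
\Delta w+b\cdot D\mu=g,\qquad g:=b\cdot D(f-cu)-\tr\big(D^2u\,D^2H(Du)\,D^2u\big).
\end{equation}
Here $b\cdot D\mu$ means $\Div(\mu b)-\mu\Div b$. The function $g$ is locally bounded, and $g\le C_0$ throughout $O$ for some $C_0>0$. In $N$, $u$ is smooth and $\mu=0$. Applying Kato's inequality to $(w-t)_+$ and letting $t\to0^+$, we get
\begin{equation}\label{nu}
\nu:=\Delta w-g\one_N\ge0,\qquad b\cdot D\mu=g\one_P-\nu\le C_0 .
\end{equation}

A {\it flow box} $U$ is the image of a small cylinder under the bi-Lipschitz map $\Psi(x',t)$ obtained by following $b$ for time $t$ from a point $x'$ of a transversal hyperplane. We write $\pi(\Psi(x',t))=x'$. A compact set $F\subset U$ that meets each trajectory at most once is called a {\it graph}. It has the form $\{\Psi(x',h(x')):x'\in\pi(F)\}$ with $h$ continuous. We associate with it
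$$\omega(E)=\mathcal L^{n-1}(\pi(E\cap F)),\qquad d_F=\dist(\cdot,F).$$
If a measurable family of rays with feet in $O$ is not null, its feet contain a graph with $\omega(F)>0$. To see this, restrict to rays with $T$ bounded below and to a sufficiently small box. The same holds for heads. To {\it shrink} $F$ means to replace it by a compact subset of positive $\omega$ measure.

\begin{lem}\label{raylem}
$(i)$ On almost every trajectory in a flow box, $\mu$ has bounded variation and $\mu'\le C_0$, and every open time interval spent in $P$ lies on a ray.\\
$(ii)$ On almost every ray, $D^2u$ agrees a.e. with a solution of $A'=-A\,D^2H(p)A$. In particular $\mu(t)$ is smooth, up to any endpoint in $O$, and $\mu'=g$.
\end{lem}

\begin{proof}
The Jacobian $J$ of $\Psi$ satisfies $\partial_tJ=J\Div b$. Testing \eqref{nu} with Lipschitz functions therefore shows that $J\,\partial_t(\mu\circ\Psi)$ is the pullback of the measure $g\one_P-\nu$. Along almost every trajectory $\frac{d}{dt}Du=-Dw$, and $Dw=0$ a.e. in $P$. This proves $(i)$.

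Fix $t$, and consider the set of $y$ for which $y$ and $y+tb(y)$ lie on one ray. On this set $y\mapsto y+tb(y)$ coincides with the bi-Lipschitz flow, and $Du(y+tb(y))=Du(y)$. Differentiation at density points gives
\begin{equation}\label{ricc}
D^2u(y+tb(y))=D^2u(y)\big(I+tD^2H(Du(y))D^2u(y)\big)^{-1}.
\end{equation}
Now $(ii)$ follows from Fubini's theorem and the local bound on $D^2u$.
\end{proof}

By $(i)$, $\mu$ is at most $C_0$ times the time elapsed since the trajectory was last in $N$. So almost every point of $\{\mu>0\}$ lies on a ray. For almost every ray, the continued trajectory meets $N$ arbitrarily close to each endpoint in $O$; hence $\mu(0)=0$ at such a foot. Also, {\it a foot $x\in O$ satisfies $u(x)<d_K(x)$}. Otherwise $u$ would grow at the maximal rate along a segment from $\partial O$ to $x$, and the ray would extend backwards.

The next lemma is our substitute for convexity.

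\begin{lem}\label{Zlem}
Let $O'\subset\subset O$. There are a constant $M$ and a continuous function $Z\ge w$ on $O'$ such that
$$Z=0\ \text{ on }P,\qquad \Delta Z\ge-M,\qquad -b\cdot Dw\le Z\ \text{ in }N.$$
\end{lem}

\begin{proof}
1. Let $\bar\mu>0$ bound $\mu$ in $O'$. We claim that for $x_0\in\Gamma\cap O'$
\begin{equation}\label{limsup}
m:=\limsup_{N\ni x\to x_0}\big(|Dw|^2-\bar\mu\,b\cdot Dw\big)\le0.
\end{equation}
Suppose $m>0$. Take $x_k\to x_0$ realizing $m$, and put $r_k=\dist(x_k,P)$ and $b_0=b(x_0)$. Along a subsequence, $w(x_k+r_ky)/r_k\to W\ge0$ locally uniformly and $\mu(x_k+r_ky)\to\mu_0\in[0,\bar\mu]$ weakly. By \eqref{dam}, $\Delta W+b_0\cdot D\mu_0=0$ in $\R^n$.

In $B_1\cup\{W>0\}$ we have $\mu_0=0$, $W$ is harmonic, and the convergence is $C^1$. As $m>0$, we have $DW(0)\ne0$ and so $W(0)>0$. In $\{W>0\}$, the function $|DW|^2-\bar\mu b_0\cdot DW$ has Laplacian $2|D^2W|^2$ and attains its maximum $m$ at $0$. Thus $W$ is affine on the component of $\{W>0\}$ containing $0$. That component is a half-space $\{s>0\}$, where $s=y\cdot e+s_0$, and $W=as$ there with $a>0$.

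Both $as_+$ and $W-as_+$ are subharmonic. Test the equation with $\zeta\,(1-|s|/\delta)_+$, where $\zeta\ge0$ is a cutoff in the tangential variables, and let $\delta\to0$. The result is $a\le\bar\mu(b_0\cdot e)_+$. Hence $m=a^2-\bar\mu a\,b_0\cdot e\le0$, a contradiction.

2. For $q\in\partial K$ and $\xi=DH(q)$, define in $N$
$$Z_q=D^2u\,\xi\cdot\xi-\Lambda\,\xi\cdot(q-Du).$$
As $\Delta u=cu-f$ in $N$, the functions $\Delta Z_q$ are uniformly bounded. Convexity gives $\xi\cdot(q-Du)\ge\frac\theta2|q-Du|^2$. Moreover,
\begin{align*}
D^2u\,\xi\cdot\xi&=-b\cdot Dw-2Dw\cdot(\xi-b)+D^2u(\xi-b)\cdot(\xi-b)\\
&\le\bar\mu^{-1}|Dw|^2-b\cdot Dw+C|q-Du|^2 .
\end{align*}
So for large $\Lambda$, \eqref{limsup} shows that $\max_q(Z_q)_+\to0$ at $\Gamma$. Set $Z=\max_q(Z_q)_++\Lambda'w$ in $N$ and $Z=0$ on $P$. Then $Z$ is continuous and nonnegative, and $\Delta Z\ge-M$ in $N$, hence in $O'$. Finally, there is $q\in\partial K$ with $|q-Du|\le Cw$. For this $q$ we have $-b\cdot Dw=D^2u\,b\cdot b\le Z_q+Cw$. It remains to take $\Lambda'$ large.
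\end{proof}

Whenever $Z\ge0$ is continuous and $\Delta Z\ge-M$, with $M\ge1$, we write $\sigma$ for the measure $\Delta Z+2M\,dx\ge M\,dx$. At a zero $z$ of $Z$, the mean value formula gives
\begin{equation}\label{mean}
\sup_{B_r(z)}Z\le C\int_0^{2r}\frac{\sigma(B_s(z))}{s^{n-1}}\,ds,\qquad
\int_0^{r}\frac{\sigma(B_s(z))}{s^{n-1}}\,ds\le C\Big(\sup_{B_r(z)}Z+r^2\Big).
\end{equation}

\begin{lem}\label{quad}
Let $Z$ be as in Lemma \ref{Zlem}, let $E$ be an open subset of a flow box in $O'$, and let $k$ be the Lebesgue density of the measure $\pi_\#(\sigma|_E)$. For almost every ray with foot $x\in E$, there is $t_1>0$ such that
$$\limsup_{r\to0}\ r^{-2}\sup\{w(y):\dist(y,[x,x+t_1\xi])\le r\}\le C\,k(\pi(x)).$$
The constant $C$ does not depend on $E$.
\end{lem}

\begin{proof}
Almost every $z\in P$ is a density point of $P$ at which $|\Delta w|(B_r(z))=O(r^n)$. By \eqref{mean} applied to $w$, we have $w=O(r^2)$ on $B_r(z)$. By density the mean of $w$ there is $o(r^2)$. Since $\Delta w\ge-C$, so is its supremum.

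Choose $t_1$ so that $x+t_1\xi$ is such a point and $[x,x+t_1\xi]\subset E$. A trajectory starting within $r$ of this segment follows it to its end within distance $Cr$. Along the way $w$ decreases at rate at most $Z$, and $Z=0$ on the segment. Therefore
$$w(y)\le o(r^2)+C\int_0^{Cr}s^{1-n}\int_0^{t_1}\sigma(B_s(x+t\xi))\,dt\,ds.$$
The inner integral is at most $Cs\,\sigma(E\cap\{|\pi-\pi(x)|<Cs\})\le Cs^n(k(\pi(x))+o(1))$.
\end{proof}

\section{Penalization estimates}\label{pen}
We use the following facts from \cite[Proposition 3.1 and section 4]{H}. There are smooth, convex, nondecreasing functions $\beta_\epsilon$, vanishing on $(-\infty,0]$, and smooth solutions of
$$-\Delta u^\epsilon+cu^\epsilon+\beta_\epsilon(H(Du^\epsilon))=f$$
that are bounded in $W^{2,\infty}_{\rm loc}(O)$ and converge to $u$ in $C^1_{\rm loc}(O)$ along a sequence $\epsilon\to0$.

\begin{proof} (of Theorem \ref{sob})
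1. Suppose $u(x_0)<m<\vartheta d_K(x_0)$ with $\vartheta\in(0,1)$. The function $m-\vartheta\ell(x_0-x)-u(x)$ is positive at $x_0$ and negative near $\partial O$. Its gradient is $q-Du$ with $q\in\vartheta K$. On $P$, every such $q$ satisfies $b\cdot(q-Du)\le H(q)\le(1-\vartheta)H(0)$. Mollifying, we obtain a smooth $\psi$ with
$$\psi(x_0)>0,\qquad\{\psi\ge0\}\subset\subset O,\qquad b\cdot D\psi<0\ \text{ on }P\cap\{\psi\ge0\}.$$

2. In steps 2 and 3, $u$ stands for $u^\epsilon$, and $w,b,\mu,g$ are formed from it. Then \eqref{dam} holds with $\mu=\beta_\epsilon(-w)$. Write $\delta v=v(x+z)-v(x)$ and $X=b(x)\cdot D_x+\delta b\cdot D_z$, so that $\delta(b\cdot D\mu)=X\delta\mu$. Where $\delta\mu\neq0$, its sign is opposite to that of $\delta w$. Kato's inequality therefore gives
\begin{equation}\label{kato}
X|\delta\mu|\le\Delta_x|\delta w|+|\delta g|.
\end{equation}

Fix $s\in(0,1)$. Let $\phi=\psi_+^\lambda$ with $\lambda\ge4$, and let $j(z)$ be $|z|^{-n-s}$ times a smooth cutoff equal to $1$ near $0$. If $\epsilon$ and the support of $j$ are small, then $j\,\delta\mu\ne0$ forces $x$ to be close to $P$. There $-b\cdot D\phi\ge\kappa\lambda\phi$. Note that $\Div X$ is bounded, $|\delta b|+|\delta w|\le C|z|$, and $|\delta\mu|+|\delta g|\le C|\delta D^2u|+C|z|$. Testing \eqref{kato} with $\phi(x)j(z)$ yields
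$$\kappa\lambda\iint\phi j\,|\delta\mu|\le C\iint\phi j\,|\delta D^2u|+C_\lambda,$$
where $\kappa$ and $C$ do not depend on $\lambda$ or $\epsilon$.

3. Let $[\,\cdot\,]_s$ be the $W^{s,1}(\R^n)$ seminorm. Riesz transforms are bounded on the homogeneous Besov space $\dot B^s_{1,1}$ \cite[Chapter 5]{T}, so $[D^2(\phi u)]_s\le C[\Delta(\phi u)]_s$. The difference $D^2(\phi u)-\phi D^2u$ is uniformly Lipschitz. For bounded $v$, $[\phi v]_s$ differs from $\iint\phi j|\delta v|$ by at most $C_\lambda\sup|v|$. Hence
$$\iint\phi j\,|\delta D^2u|\le C\iint\phi j\,|\delta\mu|+C_\lambda .$$
For large $\lambda$, the last two inequalities bound $[\phi D^2u^\epsilon]_s$ independently of $\epsilon$. This proves the case $q=1$. The other cases follow because $D^2u$ is locally bounded.
\end{proof}

By compactness, $D^2u^\epsilon\to D^2u$ in $L^1_{\rm loc}(\{u<d_K\})$. We use this to turn integral bounds on the Hessian into pointwise ones.

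\begin{lem}\label{ABP}
Let $z\in N$ be close to a given point of $P\cap\{u<d_K\}$, and choose coordinates with $b(z)=|b(z)|e_n$. Let $R\ge2$ and $\mathcal C=\{|y'|\le1,\ |y_n|\le R\}$. Suppose $r$ is small and $z+ry\in N$ for all $y\in\mathcal C$ with $y_n\le1-R$. Then for each symmetric matrix $A$,
$$D^2u(z)\le A+C\Big(r+\fint_{z+r\mathcal C}|D^2u-A|\Big)^{1/(n+1)}I,$$
where $C$ depends on $R$ and on a bound for $|A|$.
\end{lem}

\begin{proof}
For a unit vector $e$, put $S(y)=u^\epsilon_{ee}(z+ry)-Ae\cdot e$. Then $|S|\le\Lambda$ for a constant $\Lambda$. Suppose $m=S(0)>0$. Differentiating the penalized equation twice gives $-\Delta u^\epsilon_{ee}+\beta'_\epsilon\,b^\epsilon\cdot Du^\epsilon_{ee}\le C$, where $b^\epsilon=DH(Du^\epsilon)$. So $\Delta S\ge-C$ wherever $\beta_\epsilon'=0$ or $b^\epsilon\cdot DS\ge0$.

Let $\chi=|y'|^2+(y_n)_+^3+(1-R-y_n)_+^3$, which vanishes at $0$ and is at least $1$ on $\partial\mathcal C$. Let $|q-\kappa me_n|\le\kappa m/2$, with $\kappa=\kappa(R)$ small. Then $S-2\Lambda\chi-q\cdot y$ has its maximum at an interior point of $\mathcal C$, where $S\ge m/2$. Take $\epsilon$ small. If $y_n\le1-R$ at this point, then $\beta_\epsilon'=0$. Otherwise $\chi_{y_n}\ge0$, and $b^\epsilon\cdot DS\ge m/C-Cr$.

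Thus either $m\le Cr$, or $-CI\le D^2(S-2\Lambda\chi)\le0$ at all these points. In the second case the area formula gives $m^n\le C|\{S\ge m/2\}|\le Cm^{-1}\int_{\mathcal C}|S|$. Now let $\epsilon\to0$, noting that $u^\epsilon\to u$ smoothly in $N$.
\end{proof}

\section{Blow-ups}\label{blow}
This section and the next do not refer to \eqref{PDE}. We begin by comparing two Riesz measures on a zero set.

\begin{lem}\label{green}
Let $v,Z\ge0$ be continuous on $\overline B_{2r}$, with $\Delta v,\Delta Z\ge-M$ and $v\le\Lambda r^2$. Then
$$\sup_{B_r}Z\cdot(|\Delta v|+dx)(B_r\cap\{Z=0\})\le C(n,M,\Lambda)\,r^2\sigma(B_{2r}).$$
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Green operator of $B_{2r}$. The function $Z+\mathcal G\Delta Z$ is harmonic and nonnegative, and $\mathcal G\sigma\ge Mr^2/C$ on $B_r$. By Harnack's inequality, $\sup_{B_r}Z\le C\mathcal G\sigma$ on $B_r\cap\{Z=0\}$. Integrate against $m=\Delta v+3M\,dx\ge|\Delta v|+dx$, and use $\int\mathcal G\sigma\,dm=\int\mathcal Gm\,d\sigma$ and $\mathcal Gm\le Cr^2$.
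\end{proof}

\begin{prop}\label{blowprop}
Let $F$ be a graph in a flow box $U$ of a nonvanishing Lipschitz field $b$, with $\omega(F)>0$. Let $v,Z\ge0$ be continuous in $U$, let $|g|\le M$, and let $\alpha\in(0,1]$. Assume:
\begin{enumerate}
\item[(a)] $\Delta Z\ge-M$, $\ \omega\le C\sigma$, and $\int_{U\setminus F}Z\,d_F^{\alpha-2}<\infty$;
\item[(b)] $Z=0$ on $\{v=0\}$, $\ \Delta v=g$ in $\{Z>0\}$, and $\Delta v\ge\min\{g,g/2\}\one_{\{v>0\}}$ in $U$;
\item[(c)] $v\le M\dist(\cdot,F^+)^2$, where $F^+\supset F$ is the union of the forward trajectories of duration $1/M$ starting on $F$;
\item[(d)] for each $x\in F$ there is $g_x\ge1/M$ such that, for $r\le1/M$,
$$\sup_{B_r(x)}v\ge r^2/M,\qquad\fint_{B_r(x)}|g-g_x|\le Mr^\alpha.$$
\end{enumerate}
Then for each $x$ in a subset of $F$ of positive $\omega$ measure, there is a unit vector $e$ with $e\cdot b(x)<0$ such that
$$v_r(y):=\frac{v(x+ry)}{g_xr^2}\longrightarrow\frac12(y\cdot e)_+^2\quad\text{in }L^1_{\rm loc}(\R^n)\text{ as }r\to0.$$
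\end{prop}

\begin{proof}
Fix a small $\eta=\eta(n,M)>0$, to be determined in step 3. The hypotheses survive shrinking $F$. So we may localize near a point $x_0$ of the support of $\omega$, start the flow from the hyperplane normal to $b(x_0)$, and rescale time. This makes $\Psi$ a $(1+\eta^2)$-bi-Lipschitz map and changes $\omega$ by a bounded factor. By (c) and (d), every small ball $B_r(x)$ with $x\in F$ contains a point where $d_F\ge r/(2M)$. Hence $F$, and every limit of its dilations, is porous and has measure zero.

1. {\it A square function estimate.} Let $d$ be a regularized distance to $F$ \cite[Chapter VI]{St}, so that $\kappa d_F\le d\le d_F/20$ and $|D^kd|\le Cd^{1-k}$. Let $\rho_r$ be a radial mollifier supported in $B_r$. For $y\notin F$ near $F$, set
$$Q(y)=(D^2v*\rho_{d(y)})(y),\qquad B^y=B_{d_F(y)/10}(y).$$
By (c), $|D^kQ|\le Cd^{-k}$ for each $k\ge0$.

Let $x\in F$ be nearest to $y$. In $B^y$, write $v$ as the sum of $g_x|\cdot|^2/2n$, a harmonic function, and the Green potential of $g_x-\Delta v$. By the mean value property, the first two terms contribute a harmonic function to $Q$. Thus
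$$|\Delta Q(y)|\le Cd^{-n-2}|\Delta v-g|(B^y)+Cd^{\alpha-2}.$$
The measure $\Delta v-g$ is concentrated on $\{Z=0\}$. So Lemma \ref{green} gives $Z|\Delta Q|\le Cd^{-n}\sigma(2B^y)+CZd^{\alpha-2}$. By Fubini's theorem and (a), $Z|\Delta Q|$ is integrable near $F$.

For $t>0$, the function $Z_t=(Z-t)_+$ vanishes near $F$. It satisfies $|\Delta Z_t|\le\Delta Z_t+2M$, and the right side tends weakly to $\sigma$ as $t\to0$. If $R$ is smooth off $F$, then
$$\Delta(Z_tR)-2\Div(Z_tDR)+Z_t\Delta R=R\,\Delta Z_t.$$
Take $R=|Q|^2$ and test with the square of a cutoff. The Cauchy--Schwarz inequality shows that $Z|DQ|^2$ is integrable near $F$. Now take $R=Q$ and let $t\to0$. We obtain
\begin{equation}\label{fatou}
\Delta(ZQ)-2\Div(Z\,DQ)+Z\Delta Q=Q^*\sigma\qquad\text{for some }Q^*\in L^\infty(\sigma).
\end{equation}

2. {\it Limits at typical points.} The measure $\lambda=\sigma|_{U\setminus F}+Z(|DQ|^2+|\Delta Q|)dx$ is finite near $F$, dominates $dx$, and vanishes on $F$. By Besicovitch's differentiation theorem, $\sigma$-almost every $x\in F$ is a $\sigma$-Lebesgue point of $Q^*$ at which $\lambda(B_r(x))=o(\sigma(B_r(x)))$. The same is then true $\omega$-almost everywhere. Fix such an $x$ and put $a(r)=\sup_{B_r(x)}Z$. For $t<1$ we have $\sigma(B_{tr}(x))\le C_t(r^{n-2}a(r)+r^n)$. Consequently
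\begin{equation}\label{small}
r^2=o(a(r)),\qquad\lambda(B_{tr}(x))=o(r^{n-2}a(r)).
\end{equation}

Every sequence $r\to0$ has a subsequence along which $v_r\to v_0$ and $Z(x+r\,\cdot)/a(r)\to Z_0$ in $L^1(B_1)$, and $(F-x)/r\to F_0\ni0$ locally in the Hausdorff sense. We take the subharmonic representatives of $v_0$ and $Z_0$. By (b), (c) and (d),
\begin{equation}\label{v0}
\Delta v_0\ge\tfrac12\one_{\{v_0>0\}\cup\{Z_0>0\}},\qquad v_0\le M^2d_{F_0}^2,\qquad F_0\cap B_1\subset\operatorname{supp}v_0 .
\end{equation}
Here and below we use Hartogs' lemma to pass from $L^1$ convergence to upper bounds on compact sets.

By \eqref{small}, $Z_0$ is harmonic off $F_0$. Let $\Omega$ be a component of $B_1\setminus F_0$ on which $Z_0>0$. Lemma \ref{green} on small balls, together with \eqref{small}, gives $\Delta v_0=1$ in $\Omega$. It follows that $Q(x+r\,\cdot)\to g_xD^2v_0$ in $C^1_{\rm loc}(\Omega)$. The term $Z|DQ|^2$ in \eqref{small} then forces $D^3v_0=0$ in $\Omega$.

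So $v_0$ agrees in $\Omega$ with a quadratic polynomial $q$, with $\Delta q=1$. By \eqref{v0} and interior gradient estimates, $q=|Dq|=0$ on $B_1\cap\partial\Omega$. This set is nonempty and lies in the proper affine subspace $\{Dq=0\}$. There are two possibilities. Either $v_0=q$ a.e. in $B_1$, or
\begin{equation}\label{half}
\Omega=B_1\cap\{y\cdot e>s\},\qquad v_0=\tfrac12(y\cdot e-s)^2\ \text{ in }\Omega
\end{equation}
for a unit vector $e$ and some $s\ge0$.

3. {\it Good scales persist.} Let $\Lambda$ be any number that is large compared with $1/\eta$. Call $r$ {\it good} if
$$|\{v_r>\eta\}\cap B_1|\le(\tfrac12+\eta)|B_1|\qquad\text{and}\qquad a(r)\le\Lambda a(\eta r).$$
Consider a limit along good scales. By the second condition, some $\Omega$ as above meets $B_{2\eta}$. Since $|\{|q|\le\eta\}\cap B_1|\le C\sqrt\eta$, the first condition excludes $v_0=q$ a.e. So \eqref{half} holds with $s\le2\eta$.

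Let $v_1=v_0\one_{B_1\setminus\Omega}$. The first condition also gives $\int v_1\le C(n,M)\sqrt\eta$. By \eqref{v0}, $v_1$ vanishes quadratically at $\{y\cdot e=s\}$ and $\Delta v_1\ge\frac12\one_{\{v_1>0\}}$. Choose $\eta$ so small that $v_1<1/(100n)$ in $B_{3/4}$. For each $y_0\in B_{1/2}$, the function $(v_1-|y-y_0|^2/4n)_+$ is subharmonic by Kato's inequality and vanishes near $\partial B_{3/4}$. It is therefore zero in $B_{3/4}$, and so $v_1=0$ in $B_{1/2}$. Now \eqref{v0} yields $s=0$ and
$$v_0=\tfrac12(y\cdot e)_+^2\ \text{ in }B_{1/2},\qquad Z_0=0\ \text{ in }B_{1/2}\cap\{y\cdot e<0\}.$$

Being subharmonic, $Z_0$ tends to $0$ at the flat boundary of $\Omega\cap B_{1/2}$. By odd reflection, it is comparable in $\overline B_{1/4}$ to a multiple of $(y\cdot e)_+$, with constants depending only on $n$. Thus both conditions hold with room to spare at scale $1/4$. We conclude by contradiction that if $r$ is good and small enough, then $r/4$ is good.

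Next, rescale \eqref{fatou} and use \eqref{small}. In the limit, $g_x(e\otimes e)\Delta Z_0=Q^*(x)\Delta Z_0$ in $B_{1/2}$. As $\Delta Z_0\ne0$, the vector $e$ is determined by $x$ up to sign.

Suppose that $x$ has arbitrarily small good scales. Then for some $r_0$ all the scales $4^{-j}r_0$ are good, and the only possible limits of $v_r$ are $\frac12(\pm y\cdot e)_+^2$. The set of limits is connected, so $v_r$ converges. By \eqref{v0}, $F$ has the tangent plane $e^\perp$ at $x$.

4. {\it Good scales exist.} For $x=\Psi(x',h(x'))\in F$, let $\vartheta(x,r)$ be the proportion of $(z',t)\in B_r$ such that
$$x'+z'\in\pi(F)\qquad\text{and}\qquad h(x'+z')\le h(x')+t.$$
For small $r$, $v$ vanishes at the corresponding points $\Psi(x'+z',h(x')+t)$. The map $(x',z',t)\mapsto(x'+z',-z',-t)$ preserves measure and reverses the inequality. With the Lebesgue density theorem, this gives $\int\vartheta\,d\omega\ge\frac12\omega(F)-o(1)$ as $r\to0$.

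On the other hand, partition space into cubes of diameter $\eta r/3$ and use $\omega\le C\sigma$. This shows that
$$\int\frac{\sigma(B_{2r}(x))}{\sigma(B_{\eta r/2}(x))}\,d\omega(x)\le C$$
uniformly in $r$. So this ratio is at most a fixed $\Lambda'$ outside a set of measure $\eta\,\omega(F)/4$. By Fatou's lemma, the following holds on a set of positive $\omega$ measure: for infinitely many dyadic $r$, the ratio is at most $\Lambda'$ and $\vartheta(x,r)\ge\frac12-\frac\eta2$. By \eqref{mean} and \eqref{small}, such scales are eventually good if $\Lambda$ is large enough.

5. {\it Transversality.} The points of $F$ at which $F$ has a tangent plane are covered by countably many Lipschitz hypersurfaces. Since $\pi$ is constant on trajectories, its tangential Jacobian vanishes at almost every point where $e\cdot b(x)=0$. By the area formula these points are $\omega$-null. Finally, $e\cdot b(x)>0$ is excluded by (c).
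\end{proof}

\section{Improvement of flatness}\label{flat}
The function $w$ is not known to be $C^1$, so we work with a weaker property. We say that $v\ge0$ has {\it no $(e,\delta)$-corner} if no smooth $\varphi$ touches $v$ from below at a zero of $v$ with $D\varphi\neq0$ and $\big|D\varphi/|D\varphi|-e\big|<\delta$ there.

\begin{lem}\label{improve}
There is $\tau=\tau(n)\in(0,1/6)$ such that the following holds for $\epsilon\le\epsilon_0(n,\delta)$. Let $v\ge0$ be continuous in $B_1$ with no $(e,\delta)$-corner. Suppose $0\in\partial\{v>0\}$, $|\Delta v-1|\le\epsilon^2$ in $\{v>0\}$, and
\begin{equation}\label{trap}
(y\cdot e-\epsilon)_+\le\sqrt{2v}\le(y\cdot e+\epsilon)_+\quad\text{in }B_1.
\end{equation}
Then $v(\tau y)/\tau^2$ satisfies \eqref{trap} with $\epsilon/2$ and a unit vector $e'$, where $|e'-e|\le C\epsilon$.
\end{lem}

\begin{proof}
Take $e=e_n$. In $\{y_n>\epsilon\}$, the function $\zeta=(v-y_n^2/2)/\epsilon$ satisfies $|\zeta|\le y_n+\epsilon$ and $|\Delta\zeta|\le\epsilon$. For small $\epsilon$ it is therefore locally close to a harmonic function bounded by $y_n$. By odd reflection, the latter has the form $y_n(a_0+a'\cdot y'+O(|y|^2))$ with dimensional bounds. Put $s=y_n+\epsilon(a_0+a'\cdot y')$. For any fixed $\kappa\le\tau^2$ and small $\epsilon$, we get
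$$|\sqrt{2v}-s|\le C_1\epsilon\tau^2\quad\text{in }B_{3\tau}\cap\{y_n\ge\kappa\},\qquad C_1=C_1(n).$$

To cover the remaining strip, fix $|z'|\le\tau$. In $R=\{|y'-z'|\le\tau,\ |y_n|\le\kappa\}$ define
$$\Phi^\pm=s\pm\epsilon\big\{(C_1+1)\tau^2-y_n+\Lambda|y'-z'|^2\big\}.$$
If $\Lambda=C/\tau^2$, then $(\Phi^-)_+\le\sqrt{2v}\le(\Phi^+)_+$ on $\partial R$. Choose $\kappa\le1/(8n\Lambda)$. For $0\le t<\Phi^\pm$,
$$\Delta\tfrac12(\Phi^\pm-t)^2=1\mp2\epsilon\pm2(n-1)\epsilon\Lambda(\Phi^\pm-t)+O(\epsilon^2).$$
This is at most $1-\epsilon$ for the upper sign and at least $1+\epsilon$ for the lower sign.

The maximum principle in $R\cap\{v>0\}$ gives $v\le\frac12(\Phi^+)_+^2$. For the lower bound, fix $m>0$ and decrease $t$ from a large value to $0$. The function $\frac12(\Phi^--t)_+^2-m$ stays strictly below $v$ on $\partial R$. It cannot touch $v$ from below where $v>0$, by the strong maximum principle. It cannot touch where $v=0$, since there is no corner. Letting $m\to0$ gives $v\ge\frac12(\Phi^-)_+^2$.

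Evaluating at $y'=z'$, we find $(s-C\epsilon\tau^2)_+\le\sqrt{2v}\le(s+C\epsilon\tau^2)_+$ in $B_\tau$. As $0\in\partial\{v>0\}$, we have $|a_0|\le C\tau^2$. Take $e'$ parallel to $(\epsilon a',1)$ and $\tau$ small.
\end{proof}

Given $e_0$ and $\delta$, call a ball $B_s(x)$ {\it aligned} if, within it, $v>0$ where $(y-x)\cdot e_0>\delta s$ and $v=0$ where $(y-x)\cdot e_0<-\delta s$.

\begin{prop}\label{flatprop}
Let $v\ge0$ be continuous near $x_0$ with no $(e_0,\delta)$-corner. Assume that $v(x_0+ry)/r^2\to\frac{g_0}2(y\cdot e_0)_+^2$ locally uniformly, where $g_0>0$, and that $\Delta v\to g_0$ at $x_0$ from within $\{v>0\}$. Assume also that there is $\gamma>0$ with the following property. For each small $r_1$ there is $C$ such that
\begin{equation}\label{osc}
\osc_{B_r(x)\cap\{v>0\}}\Delta v\le Cr^\gamma
\end{equation}
whenever $x\in\partial\{v>0\}$ is near $x_0$ and $B_s(x)$ is aligned for all $s\in[r,r_1]$.

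Then $\partial\{v>0\}$ is a $C^{1,\beta}$ hypersurface near $x_0$ for some $\beta>0$. Uniformly for $x$ on it, with $e_x$ the normal and $g_x$ close to $g_0$,
$$v(x+y)=\tfrac12g_x(y\cdot e_x)_+^2+O(|y|^{2+\beta}).$$
\end{prop}

\begin{proof}
Near $x_0$ we have $\Delta v\ge g_0/2$ in $\{v>0\}$. By the maximum principle, $\sup_{B_r(y)}v\ge g_0r^2/4n$ whenever $v(y)>0$. Hence the rescalings at $x_0$ eventually vanish on each compact subset of $\{y\cdot e_0<0\}$.

Fix $\epsilon_0\ll\tau\delta$, then a small $r_1$, and then $r\ll r_1$. Let $x\in\partial\{v>0\}$ be close enough to $x_0$. Then $B_s(x)$ is aligned for $s\in[r,r_1]$. Let $g^j$ be the essential supremum of $\Delta v$ on $B_{\tau^jr}(x)\cap\{v>0\}$, and put $v^j(y)=v(x+\tau^jry)/(g^j\tau^{2j}r^2)$. Then $v^0$ satisfies \eqref{trap} with $\epsilon_0$ and $e_0$.

Choose $\vartheta\in(3/4,1)$ with $\vartheta^2\ge\tau^\gamma$, and set $\epsilon_j=\vartheta^j\epsilon_0$. We claim that $v^j$ satisfies \eqref{trap} with $\epsilon_j$ and a vector $e_j$, where $|e_{j}-e_{j-1}|\le C\epsilon_j$. Suppose this holds up to $j$. Then $B_s(x)$ is aligned for $s\in[\tau^jr,r_1]$. If $r$ was chosen small, \eqref{osc} gives $|\Delta v^j-1|\le\epsilon_j^2$ in $\{v^j>0\}$, and Lemma \ref{improve} applies. Replacing $g^j$ by $g^{j+1}$ adds at most $C\epsilon_j^2$ to the flatness, so the claim holds for $j+1$.

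The sequences $e_j$ and $g^j$ converge geometrically, uniformly in $x$. The conclusions follow with $\tau^\beta=\vartheta$.
\end{proof}

\section{Regularity}\label{reg}
We now prove Theorem \ref{main}. We use the following theorem of D. Kinderlehrer and L. Nirenberg \cite[Theorem 1]{KN}. Suppose $v$ is $C^2$ up to a $C^1$ boundary on which $v=|Dv|=0$, and $\Delta v$ is positive and $C^{m,\beta}$ up to that boundary, with $m\ge1$ and $0<\beta<1$. Then the boundary is $C^{m+1,\beta}$. Schauder estimates for the Dirichlet problem solved by $Dv$ then give $v\in C^{m+2,\beta}$.

We also use the Campanato estimate at a point. Let $0<\alpha<1$, and suppose $\fint_{B_s(x)}\mu^2\le Cs^{2\alpha}$ for all small $s\ge r$. Then the mean oscillation of $D^2u$ on these balls is at most $Cs^\alpha$.

\begin{proof} (of Theorem \ref{main} $(i)$)
If the assertion fails, there is a graph $F\subset\{u<d_K\}$ of nondegenerate feet, with $\omega(F)>0$, at none of which the conclusion holds. We first verify the hypotheses of Proposition \ref{blowprop} for $v=w$, with $Z$ from Lemma \ref{Zlem}. Hypothesis (b) follows from \eqref{nu}. After shrinking $F$, (c) follows from Lemma \ref{quad}.

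1. {\it The Hessian at a foot.} Let $A_r=D^2u*\rho_r$. Within distance $r$ of the initial part of a ray from $x\in F$, (c) gives
$$\xi\cdot(Du-p)=-w+O(|Du-p|^2)=O(r^2).$$
Hence $A_r$ is Lipschitz along that part of the ray, uniformly in $r$. By Theorem \ref{sob}, $\int_U|A_r-D^2u|\le Cr^{3/4}$. So for almost every ray and all small dyadic $r$,
$$\int_0^{t_1}|A_r(x+t\xi)-A(t)|\,dt\le r^{1/2},$$
with $A(t)$ as in Lemma \ref{raylem}. Both functions of $t$ are Lipschitz, so $|A_r(x)-A(0)|\le Cr^{1/4}$. Taking traces and using $\mu\ge0$ and $\mu(0)=0$, we get $\fint_{B_r(x)}\mu\le Cr^{1/4}$. The Campanato estimate now gives, with $\alpha=1/8$,
\begin{equation}\label{leb}
\fint_{B_r(x)}|D^2u-A(0)|+\fint_{B_r(x)}|g-g_x|\le Cr^{\alpha},\qquad g_x=\mu'(0)>0.
\end{equation}

2. {\it A lower bound for $\omega$.} Let $\epsilon=\alpha/2n$ and $s=1-\epsilon/2$. Because $D^2u\in W^{s,1}$, there is an a.e. finite function $m$ with $|D^2u(y)-D^2u(z)|\le|y-z|^s(m(y)+m(z))$. Fix a typical time $t_2$ at which the trajectories through $F$ are on their rays. After shrinking $F$, the $2$-jet of $u$ at $\Psi(x',t_2)$ is a $C^s$ function of $x'\in\pi(F)$.

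By \eqref{ricc}, $\mu$ along the ray is a smooth function of this jet and of time. The matrix inverted in \eqref{ricc} remains invertible at the foot because $A(t)$ is bounded. Since the foot is a simple zero of $\mu$, the implicit function theorem gives $h\in C^s$. Thus $F$ is covered by $Cr^{s-n}$ sets of diameter less than $r$, and
$$\omega\{x:\omega(B_r(x))<r^{n-1+\epsilon}\}\le Cr^{\epsilon/2}.$$
By the Borel--Cantelli lemma, for almost every $x\in F$ and all small $r$,
\begin{equation}\label{thick}
\omega(B_r(x))\ge\kappa r^{n-1+\epsilon},\qquad\text{and hence}\qquad|P\cap B_r(x)|\ge\kappa r^{n+\epsilon}.
\end{equation}

3. {\it Quadratic growth.} We claim that $\sup_{B_r(x)}w\ge g_xr^2/8n$ for almost every $x\in F$ and all small $r$. The argument starts with a perturbation of the usual one for the obstacle problem; compare \cite{Mo}. Suppose the inequality fails for a small $r$. Let $\Delta\psi=|g-g_x|$ in $B_r(x)$ with zero boundary values. By \eqref{leb} and the Alexandrov estimate, $-Cr^{2+2\epsilon}\le\psi\le0$.

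For $z\in N\cap B_{r/2}(x)$, the function $w+\psi-g_x|\cdot-z|^2/2n$ is subharmonic in $N\cap B_r(x)$ and nonpositive on its boundary. So $w\le Cr^{2+2\epsilon}$ in $B_{r/2}(x)$, and the claimed inequality fails at $r/2$ as well. Iterating, $w=O(r^{2+2\epsilon})$ on $B_r(x)$ as $r\to0$. Since $\Delta w+|g-g_x|\ge0$, equation \eqref{dam} gives
$$|b\cdot D\mu-g_x|(B_r(x))\le Cr^{n+2\epsilon}.$$
But on almost every trajectory with a foot in $B_{r/2}(x)$, the function $\mu-g_xt$ decreases by at least $\kappa g_xr$ during the time $\kappa r$ before the foot. Hence $\omega(B_{r/2}(x))\le Cr^{n-1+2\epsilon}$. This contradicts \eqref{thick} and proves the claim.

Shrink $F$ so that the claim, \eqref{leb}, a positive lower bound for $g_x$, and the second inequality in \eqref{thick} hold uniformly. This gives (d). By Lemma \ref{quad}, for every open $E$ we have $k\ge\kappa$ a.e. on $\pi(E\cap F)$. Thus $\omega\le C\sigma$. Lemma \ref{green} and \eqref{thick} give $\sup_{B_r(x)}Z\le Cr^{2-n-\epsilon}\sigma(B_{2r}(x))$ for $x\in F$. By covering, $\int_{\{d_F<r\}}Z\le Cr^{2-\epsilon}$. As $\epsilon<\alpha$, (a) follows.

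Apply Proposition \ref{blowprop} and Egorov's theorem. After shrinking $F$, the convergence $w_r\to\frac12(y\cdot e)_+^2$ in $L^1_{\rm loc}$ is uniform for $x\in F$, and $e\cdot b(x)\le-\kappa$.

4. {\it Positivity behind the foot.} Convergence in $L^1$ does not yet exclude thin pieces of $P$ behind $x$. For small dyadic $r$ let
$$S_r=\{\Psi(x',h(x')-t):x'\in\pi(F),\ r\le t\le2r\}.$$
Let $y\in S_r$ and $B=B_{\kappa r}(y)$. By step 3 and (c), if $\kappa$ and then $r$ are small, $d_F$ is comparable to $r$ on $4B$. Moreover, for some $\kappa_0>0$ independent of $\kappa$,
$$\fint_Bw\ge2\kappa_0r^2,\qquad\sup_BZ\ge\kappa_0r.$$
The second bound comes from $Z\ge-b\cdot Dw$ and the weak convergence of $Dw_r$. Lemma \ref{green} now gives $\nu(2B)\le Cr\sigma(4B)$. Put $I(y)=\int_0^{\kappa r}s^{1-n}\nu(B_s(y))\,ds$. By Fubini's theorem and covering,
$$r^{-3}\int_{S_r}I\,dy\le Cr^{-1}\nu(S_r+B_{\kappa r})\le C\sigma(\{r/C\le d_F\le Cr\}).$$
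The right side is summable over dyadic $r$. The mean value formula gives $w(y)\ge\fint_Bw-C\kappa^2r^2-CI(y)$. So almost every $x\in F$ has this property: for each small dyadic $r$ there is $t\in[r,2r]$ with
\begin{equation}\label{pos}
w(\Psi(x',h(x')-t))\ge\kappa_0r^2.
\end{equation}
Fix such an $x$.

5. {\it Uniform convergence.} Call a pair of small numbers $(\delta,L)$ {\it admissible} if $L\ge64\delta$ and $\Psi(z',h(x')-L)\in N$ whenever $|z'-x'|\le\delta$. Such pairs exist by \eqref{pos}. For an admissible pair, Lemma \ref{raylem} gives $\mu\le CL$ in the tube $|z'-x'|\le\delta$, $|t-h(x')|\le L$.

Choose a dyadic $r\in[\sqrt{\delta L},2\sqrt{\delta L}]$, and let $t$ and $y$ be the time and the point in \eqref{pos}. The function $w(y+\delta\,\cdot)/r^2$ is bounded on a ball of fixed radius. By \eqref{dam}, its Laplacian there is a bounded function plus the divergence of a field bounded by $C\delta L/r^2\le C$. It therefore obeys a uniform H\"older estimate, and by \eqref{pos} it is positive on a smaller fixed ball. So $(\kappa_1\delta,t)$ is admissible, for a fixed $\kappa_1\le1/8$, and
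$$\frac t{\kappa_1\delta}\le\frac4{\kappa_1}\sqrt{\frac L\delta}.$$
Under iteration the ratio $L/\delta$ stays bounded. Thus $\mu\le Cr$ in $B_r(x)$ for all small $r$. By \eqref{dam} again, the functions $w_r$ are equicontinuous, and they converge locally uniformly.

6. {\it Application of Proposition \ref{flatprop}.} Take $v=w$, $x_0=x$, $e_0=e$, and $\delta$ small compared with $|e\cdot b(x)|/|b(x)|$. At an $(e,\delta)$-corner, $w$ would grow linearly along the backward trajectory. This is impossible, because $-b\cdot Dw\le Z$ and $Z$ vanishes continuously on $P$.

Suppose $B_s(\bar x)$ is aligned for $s\in[r,r_1]$. For $r\le s\le r_1/C$, every trajectory through $B_s(\bar x)$ was in $N$ at most a time $Cs$ earlier. So $\mu\le Cs$ in $B_s(\bar x)$. By the Campanato estimate, $\fint_{B_{Cr}(\bar x)}|D^2u-A|\le Cr^{1/2}$ for some matrix $A$. With a fixed large $R$, Lemma \ref{ABP} applies at each point of $N\cap B_r(\bar x)$. Since $\tr(D^2u-A)=O(r^{1/2})$ there, its one-sided bound gives
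\begin{equation}\label{hess}
|D^2u-A|\le Cr^{1/(2n+2)}\quad\text{in }N\cap B_r(\bar x).
\end{equation}
This proves \eqref{osc}. Only the positivity part of alignment was used, and at $x$ it holds at all small scales by step 5. So \eqref{hess} and \eqref{leb} also give $g\to g_x$ at $x$ from within $N$.

Proposition \ref{flatprop} shows that $\Gamma$ is $C^{1,\beta}$ near $x$ and transversal to $b$. By \eqref{hess}, the expansion of $w$, and interior estimates, $u$ and $w$ are $C^{2,\beta}$ in $\overline N$ near $x$, after decreasing $\beta$.

7. {\it Higher regularity.} Suppose $u,w\in C^{k,\beta}(\overline N)$ near $x$, with $k\ge2$, and let $d=\dist(\cdot,\Gamma)$. Interior estimates give $|D^ju|\le Cd^{-(j-k-\beta)_+}$. Hence $|D^jg|\le Cd^{-(j+2-k-\beta)_+}$, and then $|D^{k+2}w|\le Cd^{\beta-2}$.

Differentiate $H(Du)=-w$ a total of $k+2$ times. Apart from $b\cdot D(D^{k+2}u)$, each term on the left is a bounded multiple of a product of factors $D^{j_i}u$ with $j_i\ge2$ and $\sum(j_i-2)\le k$. Consequently $|b\cdot D(D^{k+2}u)|\le Cd^{\beta-2}$. Integrating along the trajectories, which are transversal to $\Gamma$, gives $|D^{k+2}u|\le Cd^{\beta-1}$. Thus $u\in C^{k+1,\beta}$ and $g\in C^{k-1,\beta}$. By \cite{KN}, $\Gamma\in C^{k,\beta}$ and $w\in C^{k+1,\beta}$. By induction $\Gamma$ and $u|_{\overline N}$ are smooth near $x$.

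On the other side, $u(z+tb(z))=u(z)+t\,b(z)\cdot Du(z)$ for $z\in\Gamma$. So $u$ is smooth up to $\Gamma$ there too. The two one-sided Hessians agree on tangent vectors, and both annihilate $b$ since $Dw=0$ on $\Gamma$. Hence $u\in C^{2,1}$ near $x$. This contradicts the choice of $F$.
\end{proof}

\begin{proof} (of Theorem \ref{main} $(ii)$)
1. {\it A smooth comparison function.} By $(i)$, it suffices to consider rays with feet on one of countably many smooth hypersurfaces $\Sigma$, each a piece of $\Gamma$ or of $\partial O$. These rays have the form $\Xi(z,t)=z+tDH(p(z))$, with $p$ smooth on $\Sigma$, and they are transversal to $\Sigma$. On $\Gamma$, $p=Du$. On $\partial O$, a foot minimizes $\ell(x-\cdot)$ for $x$ on its ray, so $p$ is the positive multiple of the inner normal that lies in $\partial K$.

Fix a typical nondegenerate ray with foot $z_0\in\Sigma$. For each $t<T$, $z_0$ is a density point of the feet of rays of duration greater than $t$. On those rays $\Xi$ follows the locally bi-Lipschitz flow of $b$. So $D\Xi(z_0,t)$ has a bounded inverse for $t\in[0,T]$, and $\Xi$ is a diffeomorphism near $\{z_0\}\times[0,T]$. Define there
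$$\phi(\Xi(z,t))=u(z)+t\,p(z)\cdot DH(p(z)),\qquad V=\phi-u,\qquad G=\Delta\phi+f-cu.$$
By the method of characteristics, $\phi$ is smooth and $D\phi=p(z)$. As $Du\in K$, we have $V\ge0$. The function $V$ is locally $C^{1,1}$, it vanishes on the rays from $\Sigma$, and
\begin{equation}\label{Veq}
\Delta V=G-\mu,\qquad w=0\ \text{ on }\{V=0\}.
\end{equation}
Every point of our ray is a density point of $\{V=0\}$. So $V=o(r^2)$ on balls of radius $r$ about it, and $G=\mu(t)>0$ along the ray.

2. {\it $V$ vanishes near the ray.} A ray that passes through the interior of $\{V=0\}$ is a characteristic of $\phi$, so $V$ remains zero on it. By Lemma \ref{raylem}, for a.e. $y\in\{V>0\}$ near our ray,
\begin{equation}\label{age}
\mu(y)\le C_0t\quad\text{if }y-tb(y)\text{ lies in the interior of }\{V=0\}.
\end{equation}
Let $t^*\in[0,T]$ be maximal such that $V$ vanishes near $\Xi(z_0,t)$ for all $t\in(0,t^*)$. Fix a small $\epsilon>0$, and let $y_0=\Xi(z_0,t_0)$ with $0<t_0\le T$ and $t^*\le t_0\le t^*+\epsilon$. We claim that $\mu\le2C_0\epsilon$ a.e. in $\{V>0\}$ near $y_0$.

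If $t^*>0$, this follows from \eqref{age}. If $t^*=0$, then $z_0\in\partial O$ by $(i)$. Any ray through a point near $y_0$ then has its foot at most a time $2\epsilon$ earlier. If that foot is on $\partial O$, then $V=0$ on the ray; otherwise $\mu\le2C_0\epsilon$. This proves the claim.

Thus $\Delta V\ge G/2>0$ in $\{V>0\}$ near $y_0$. By the maximum principle, either $V$ vanishes near $y_0$ or $\sup_{B_r(y_0)}V\ge\kappa r^2$. If $t_0<T$, step 1 excludes the second alternative. Hence $t^*=T$, which is the first assertion of $(ii)$. Taking $t_0=T$, we also see that $\mu\to0$ at the head from within $\{V>0\}$.

3. {\it The head.} Suppose the remaining assertions fail for a non-null family of rays. Countably many of the above neighborhoods suffice to cover the family. So there is a graph $F$ of such heads, with $\omega(F)>0$, in a box where a single function $V$ is defined and $\Delta V\ge\frac12G\one_{\{V>0\}}$. Apply Proposition \ref{blowprop} with $(V,w,G,-b)$ in place of $(v,Z,g,b)$ and $\alpha=1$.

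Hypothesis (b) follows from \eqref{Veq}, and (c) holds because $V\ge0$ is $C^{1,1}$. Hypothesis (d) follows from step 2, since typical heads lie in $\overline N\subset\overline{\{V>0\}}$. For (a), note that $w\le Cd_F$. Also, on almost every trajectory through $F$, $\mu$ drops from $G\ge\kappa$ to $0$ at the head. So $\omega\le C\nu\le C\sigma$ by \eqref{nu}.

We obtain $x\in F$ at which $V_r\to\frac12(y\cdot e)_+^2$, with $e\cdot b(x)>0$. As $V\in C^{1,1}$, the convergence is locally uniform and $V$ has no corners. If $\delta$ is small, alignment of $B_{Cr}(\bar x)$ and \eqref{age} give $\mu\le Cr$ in $B_r(\bar x)\cap\{V>0\}$. This is \eqref{osc}, so Proposition \ref{flatprop} applies to $V$.

At a point of $\{V>0\}$ at distance $s$ from the nearest boundary point $\bar x$, interpolation now gives $DV=G(\bar x)s\,e_{\bar x}+o(s)$. Therefore
$$w=-H(D\phi-DV)=DH(D\phi)\cdot DV+O(s^2)>0.$$
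So $N=\{V>0\}$ near $x$, and there $\Delta V=\Delta\phi+f-c\phi+cV$. Interior estimates give $V\in C^{2,\beta}(\overline N)$. Repeated use of \cite{KN} shows that $\Gamma$ and $V|_{\overline N}$ are smooth. On the other side $u=\phi$, and the jump of $D^2u$ at $x$ is $G(x)\,e\otimes e=\mu(T)\,e\otimes e$. This contradicts the choice of $F$.
\end{proof}

We close with the promised examples. Let $O=B_1$ and $H(p)=(|p|^2-1)/2$. Take $u=\varphi(|x|)$, smooth near $0$ and near $\partial O$, with $\varphi(1)=0$, $-1\le\varphi'<0$ on $(0,1]$, and $\Delta u<0$ on $\partial O$. If $\mu\ge0$ is supported in $\{|Du|=1\}$ and $c$ is a large constant, then $u$ solves \eqref{PDE} with $f=cu-\Delta u+\mu\ge0$.

First take $\varphi$ smooth and $\mu=0$. Then $\{\varphi'=-1\}$ can be any compact subset of $(0,1)$, for instance an interval with further points accumulating at both ends. So both parts of Theorem \ref{main} fail for degenerate rays.

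Next let $\{\varphi'=-1\}=[r_1,r_2]\subset(0,1)$, with $\varphi\in C^{1,1}$ piecewise smooth, $\varphi''(r_1-)<0$ and $\varphi''(r_2+)=0<\varphi'''(r_2+)$. One can choose $\mu>0$ on $\{r_1\le|x|<r_2\}$ so that $f$ is smooth. Every ray is then nondegenerate, $u<d_K$, and $D^2u$ jumps across $|x|=r_1$. So the range in Theorem \ref{sob} is sharp.

We do not know whether almost every ray is nondegenerate for generic $f$, and we have not treated operators with drift or variable diffusion.

\end{document}
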